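\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{palatino,fullpage}

\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ejem}[teo]{Example}
\numberwithin{equation}{section}

\def\ym{{\mathfrak{ym}}}
\def\g{{\mathfrak g}}
\def\f{{\mathfrak f}}
\def\YM{{\mathrm{YM}}}
\def\U{{\mathcal U}}
\def\C{{\mathcal C}}
\def\ad{{\mathrm{ad}}}

\title{Weyl algebras as explicit quotients of Yang-Mills algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of E. Herscovich and A. Solotar: for $n \geq 3$, the Yang-Mills algebra $\YM(n)$ maps onto every Weyl algebra $A_{r}(k)$, through the enveloping algebra of a nilpotent quotient of $\ym(n)$.
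The map is given by a formula, and checking it takes only a few commutators.
We then show that the field $k$ need not be algebraically closed.
\end{abstract}

\section{Introduction}

This note deals with the homomorphisms from Yang-Mills algebras onto Weyl algebras.
Our purpose is to obtain them directly from the defining relations.

Let $k$ be an algebraically closed field of characteristic zero and let $n \geq 2$.
The Lie algebra $\ym(n)$, introduced by A. Connes and M. Dubois-Violette in \cite{CD}, has generators $x_{1}, \dots, x_{n}$ and relations
\begin{equation}
\label{eq:ym}
   \sum_{i=1}^{n} [x_{i},[x_{i},x_{j}]] = 0, \qquad j = 1, \dots, n.
\end{equation}
These are the equations satisfied by the covariant derivatives of a Yang-Mills connection on flat space.
We write $\YM(n) = \U(\ym(n))$ for the enveloping algebra, and $\C^{l}$ for the terms of the lower central series.

We shall prove the following result, which is the main theorem of \cite{HS} (Thm. 1.1 and Coro. 4.5 of the 2008 preprint).
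\begin{teo}
\label{teo:intro}
For all $n \geq 3$ and $r \geq 1$ there is a surjective algebra homomorphism $\YM(n) \twoheadrightarrow A_{r}(k)$ which factors through $\U(\ym(n)/\C^{l}(\ym(n)))$ for some $l$.
\end{teo}

The proof in \cite{HS} has two parts.
Following M. Movshev and A. Schwarz \cite{MS}, the ideal $[\ym(n),\ym(n)]$ is first shown to be a free Lie algebra, by means of bar constructions and spectral sequences.
The orbit method is then applied to nilpotent quotients of $\ym(3)$, with separate computations for $r \leq 4$.
In his work on the super case \cite{H1}, Herscovich simplified the freeness argument and kept the orbit method.

We need neither part.
For $r \geq 2$ our homomorphism is
\begin{equation}
\label{eq:formula}
   x_{1} \mapsto q_{1}, \quad x_{2} \mapsto h, \quad x_{3} \mapsto \sqrt{-1}\,h,
   \qquad \text{where} \quad h = q_{2}p_{1} + \dots + q_{r}p_{r-1} + \tfrac{1}{2}p_{r}^{2},
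\end{equation}
and the remaining generators go to zero.
The contributions of $x_{2}$ and $x_{3}$ to \eqref{eq:ym} cancel, and all that is left of the relations is $[q_{1},q_{2}] = 0$.
Moreover, $\ad(h)$ carries $q_{1}$ through all the generators of $A_{r}(k)$, up to sign, and then to zero.
This gives both surjectivity and nilpotency.

The two ingredients of \eqref{eq:formula} are known separately.
The cancellation is due to Herscovich \cite{H2}, which is the work closest to ours.
He uses it to map $\ym(2m)$ onto the free Lie algebra $\f(m)$ (Prop. 2.1), and the substitution of our Lemma \ref{lema:sub} occurs there for a subalgebra of $\mathfrak{sl}(2,k)$ (Rem. 2.8).
A similar use of a null direction underlies S. Coleman's plane waves \cite{Co}.
Free quotients do not settle the essential case $n = 3$, because $\ym(3)$ does not map onto $\mathfrak{sl}(2,k)$, and hence not onto $\f(2)$ (cf. \cite{H2}, Prop. 2.7).
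The element $h$ is the Ostrogradsky Hamiltonian of a free particle with higher derivatives, and the commutators \eqref{eq:brackets} below are its equations of motion (cf. \cite{GK}, Sec. II).
What we add is the observation that the pair $(q_{1},h)$ fits this substitution and proves the whole theorem.
None of the results just cited is used in the proof.

\bigskip

Section \ref{sec:gen} sets up the notation and reduces the Yang-Mills relations to a single one.
In Section \ref{sec:g} we compute the commutators with $h$.
Section \ref{sec:main} contains the proof of the theorem, with $l = 2r+1$, followed by an independent complement on fields which may not contain $\sqrt{-1}$.

Associative algebras and their homomorphisms are unital, and we regard these algebras as Lie algebras under the commutator.

\section{Generalities and a substitution}
\label{sec:gen}

In this section we recall two definitions and give a way of solving \eqref{eq:ym}.

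The \emph{Weyl algebra} $A_{r}(k)$ is generated by $p_{1}, \dots, p_{r}, q_{1}, \dots, q_{r}$, subject to $[p_{i},q_{j}] = \delta_{ij}$ and $[p_{i},p_{j}] = [q_{i},q_{j}] = 0$.
The \emph{lower central series} of a Lie algebra $\g$ is indexed as in \cite{HS}, so $\C^{0}(\g) = \g$ and $\C^{l+1}(\g) = [\g,\C^{l}(\g)]$.

\begin{lema}
\label{lema:sub}
Let $n \geq 3$, and let $a, b$ be elements of a Lie algebra $\g$ over $k$ with $[a,[a,b]] = 0$.
Then there is a Lie algebra homomorphism $\phi : \ym(n) \rightarrow \g$ such that
\[     \phi(x_{1}) = a, \qquad \phi(x_{2}) = b, \qquad \phi(x_{3}) = \sqrt{-1}\,b, \qquad \phi(x_{j}) = 0 \quad (j > 3).     \]
\end{lema}
\noindent\textbf{Proof.}
The relations \eqref{eq:ym} ask that the operator $\sum_{i} \ad(\phi(x_{i}))^{2}$ annihilate every $\phi(x_{j})$.
This operator equals $\ad(a)^{2} + \ad(b)^{2} - \ad(b)^{2} = \ad(a)^{2}$, which annihilates both $a$ and $b$.
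\qed

\section{The Lie algebra $\g(r)$}
\label{sec:g}

We now find two generators of $A_{r}(k)$ to which the lemma applies.
Put
\[     h = p_{1} \quad \text{if $r = 1$}, \qquad\qquad h = \sum_{j=1}^{r-1} q_{j+1}p_{j} + \frac{1}{2}p_{r}^{2} \quad \text{if $r \geq 2$},     \]
and let $\g(r) \subset A_{r}(k)$ be the linear span of $h$, $1$ and all the $p_{j}$ and $q_{j}$.

\begin{prop}
\label{prop:g}
The following hold for every $r \geq 1$.
\begin{itemize}
\item[(i)] $[q_{1},[q_{1},h]] = 0$.
\item[(ii)] The elements $q_{1}$ and $h$ generate the associative algebra $A_{r}(k)$.
\item[(iii)] The space $\g(r)$ is a Lie subalgebra of $A_{r}(k)$, and $\C^{2r+1}(\g(r)) = 0$.
\end{itemize}
\end{prop}
\noindent\textbf{Proof.}
For $r = 1$ all three claims follow from $[h,q_{1}] = 1$.
Let $r \geq 2$.
The Weyl relations give
\begin{equation}
\label{eq:brackets}
   [h,q_{j}] = q_{j+1} \quad (j < r), \qquad [h,q_{r}] = p_{r}, \qquad [h,p_{j}] = -p_{j-1} \quad (j > 1), \qquad [h,p_{1}] = 0.
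\end{equation}
In particular $[q_{1},[q_{1},h]] = -[q_{1},q_{2}] = 0$, which is (i).
By \eqref{eq:brackets}, applying $\ad(h)$ repeatedly to $q_{1}$ produces the chain
\[     q_{1} \mapsto q_{2} \mapsto \dots \mapsto q_{r} \mapsto p_{r} \mapsto -p_{r-1} \mapsto \dots \mapsto (-1)^{r-1}p_{1} \mapsto 0,     \]
and this proves (ii).

Call the nonzero terms of the chain $e_{1}, \dots, e_{2r}$, in this order, and put $e_{2r+1} = 1$.
Let $F_{j}$ be the span of the $e_{i}$ with $i \geq j$, so that $\g(r) = k.h + F_{1}$ and $F_{2r+2} = 0$.
The map $\ad(h)$ sends $F_{j}$ into $F_{j+1}$, the bracket of any two of the $e_{i}$ is a multiple of $e_{2r+1}$, and $e_{2r+1}$ is central.
Hence $[\g(r),F_{j}] \subset F_{j+1}$ for $1 \leq j \leq 2r+1$.
Since $[h,h] = 0$, we also have $[\g(r),\g(r)] \subset F_{2}$.
Thus $\g(r)$ is a Lie subalgebra, and $\C^{l}(\g(r)) \subset F_{l+1}$ for $1 \leq l \leq 2r+1$ by induction.
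The case $l = 2r+1$ is (iii).
\qed

\begin{rem}
For $r \geq 2$, $\g(r)$ is the filiform Lie algebra of dimension $2r+2$ found by M. Vergne \cite{Ve} and usually denoted by $Q_{2r+2}$.
We shall not need this identification.
\end{rem}

\section{Main theorem: from Yang-Mills algebras onto Weyl algebras}
\label{sec:main}

This section puts the two previous ones together.
We begin with the smallest case in which $h$ is quadratic.

\begin{ejem}
Let $r = 2$, and let $A_{2}(k)$ act on $k[s,t]$ by $q_{1} = s$, $q_{2} = t$, $p_{1} = \partial_{s}$ and $p_{2} = \partial_{t}$.
Then $h = t\partial_{s} + \frac{1}{2}\partial_{t}^{2}$, and the successive commutators of $h$ with $s$ are $t$, $\partial_{t}$, $-\partial_{s}$ and $0$.
The operators $s$, $h$ and $\sqrt{-1}\,h$ solve \eqref{eq:ym} and generate all differential operators with polynomial coefficients in $s$ and $t$.
\end{ejem}

The general statement is the following precise form of Theorem \ref{teo:intro}.

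\begin{teo}
\label{teo:main}
Let $n \geq 3$ and $r \geq 1$.
The assignment $x_{1} \mapsto q_{1}$, $x_{2} \mapsto h$, $x_{3} \mapsto \sqrt{-1}\,h$, $x_{j} \mapsto 0$ for $j > 3$, defines a surjective algebra homomorphism $\Phi : \YM(n) \rightarrow A_{r}(k)$.
It factors as
\[     \YM(n) \twoheadrightarrow \U\big(\ym(n)/\C^{2r+1}(\ym(n))\big) \twoheadrightarrow A_{r}(k).     \]
\end{teo}

Surjectivity has an immediate consequence for representations.
It applies, for instance, to the weight modules of V. Bavula and V. Bekkert \cite{BB} that are considered in \cite{HS}.

\begin{coro}
Restriction along $\Phi$ is a fully faithful functor from $A_{r}(k)$-modules to $\YM(n)$-modules.
It preserves simple modules and indecomposable modules.
\end{coro}

\noindent\textbf{Proof of Theorem \ref{teo:main}.}
By Proposition \ref{prop:g}, (i) and (iii), Lemma \ref{lema:sub} applies to the elements $a = q_{1}$ and $b = h$ of the Lie algebra $\g(r)$.
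It gives a Lie algebra homomorphism $\phi : \ym(n) \rightarrow \g(r) \subset A_{r}(k)$, which extends to an algebra homomorphism $\Phi$ on $\YM(n)$.
This is surjective by (ii).
By (iii), $\phi(\C^{2r+1}(\ym(n))) \subset \C^{2r+1}(\g(r)) = 0$.
So $\phi$ descends to $\ym(n)/\C^{2r+1}(\ym(n))$, and $\Phi$ descends to the enveloping algebra of this quotient.
\qed

\bigskip

The proof of the theorem of Herscovich and Solotar is now complete.
We end by showing that $\sqrt{-1}$ can be avoided with a little more linear algebra.
This covers the real Yang-Mills algebras of Euclidean signature.

\begin{prop}
Let $K$ be any field of characteristic zero, and define $\ym(n)$ over $K$ by \eqref{eq:ym}.
For all $n \geq 3$ and $r \geq 1$ there is a surjective algebra homomorphism $\U(\ym(n)/\C^{r+2}(\ym(n))) \rightarrow A_{r}(K)$.
\end{prop}
\noindent\textbf{Proof.}
We send $x_{1}, x_{2}, x_{3}$ to elements $a, b, c$ with $[a,b] \in K$, and the other generators to zero.
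The relations \eqref{eq:ym} then become
\begin{equation}
\label{eq:abc}
   [c,[c,a]] = [c,[c,b]] = 0, \qquad [a,[a,c]] + [b,[b,c]] = 0.
\end{equation}
As in the previous proof, it suffices to find such elements which generate $A_{r}(K)$ and lie in a Lie subalgebra $\g$ with $\C^{r+2}(\g) = 0$.
For $r = 1$ take $(a,b,c) = (p_{1},q_{1},0)$, and for $r = 2$ take $(a,b,c) = (p_{1},p_{2},q_{1}q_{2})$.
In both cases the span $\g$ of $c$, $1$ and the $p_{j}$ and $q_{j}$ satisfies $\C^{3}(\g) = 0$, and the other conditions are immediate.

Let $r \geq 3$, and let $d \geq 3$ be the odd number among $r-1$ and $r$.
Consider the graded $K[X,Y]$-module
\[     V = K[X,Y]/(X^{2}+Y^{2},\, X^{d-1}Y),     \]
with generator $v$, the class of $1$.
It has the basis formed by $X^{i}v$ for $0 \leq i \leq d$ and $X^{i}Yv$ for $0 \leq i \leq d-2$, so $\dim_{K}(V) = 2d$.
Let $\lambda \in V^{*}$ be the coefficient of $X^{d}v$, and set
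\[     \omega(fv,gv) = \lambda\big(f(-X,-Y)\,g(X,Y)\,v\big), \qquad f, g \in K[X,Y].     \]
This form is skew-symmetric because $d$ is odd.
It is nondegenerate because, within the basis, $X^{i}v$ pairs nontrivially exactly with $X^{d-i}v$, and $X^{i}Yv$ exactly with $X^{d-2-i}Yv$.
Choosing a symplectic basis, we identify $V$ with the span of $p_{1}, \dots, p_{d}, q_{1}, \dots, q_{d}$ in $A_{d}(K) \subset A_{r}(K)$, in such a way that $[w,w'] = \omega(w,w')$.

Let $N$ be either of the operators $X$, $Y$ on $V$, and put
\[     h_{N} = \frac{1}{2} \sum_{i=1}^{d} \big( (Nq_{i})\,p_{i} - (Np_{i})\,q_{i} \big) \in A_{d}(K).     \]
For $w, w' \in V$ we have $\omega(Nw,w') = -\omega(w,Nw')$ and $w = \sum_{i} (\omega(p_{i},w)q_{i} - \omega(q_{i},w)p_{i})$.
With the Leibniz rule, these identities give $[h_{N},w] = Nw$.
Since $X$ and $Y$ commute, $[h_{X},h_{Y}]$ commutes with $V$, so it belongs to the center $K$ of $A_{d}(K)$.
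Define
\[     (a,b,c) = (h_{X},\,h_{Y},\,v) \quad \text{if $r = d$}, \qquad (a,b,c) = (h_{X}+p_{r},\,h_{Y}+q_{r},\,v) \quad \text{if $r = d+1$}.     \]
In both cases $[a,b] \in K$, and $\ad(a)$ and $\ad(b)$ act on $V$ as $X$ and $Y$.
So the relations \eqref{eq:abc} read $\lambda(Xv) = \lambda(Yv) = 0$ and $(X^{2}+Y^{2})v = 0$, and they hold because $d > 1$.

Since $v$ generates the module $V$, the subalgebra generated by $a, b, c$ contains $V$.
It therefore contains $A_{d}(K)$, and also $p_{r} = a - h_{X}$ and $q_{r} = b - h_{Y}$ when $r = d+1$.
Hence it equals $A_{r}(K)$.
Finally, $\g = K.a + K.b + V + K.1$ is a Lie subalgebra, and by induction $\C^{l}(\g) \subset V_{\geq l} + K.1$ for $l \geq 1$, where $V_{\geq l}$ is the part of $V$ of degree at least $l$.
As $V_{\geq d+1} = 0$, we get $\C^{d+2}(\g) = 0$, and $d \leq r$.
\qed

\end{document}
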